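\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{ques*}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\gr}{\mathrm{gr}}
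\newcommand{\res}{\mathrm{res}}
\newcommand{\Sus}{\Sigma^\infty_+}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{The Segal conjecture for $X(n)$\\ and other large objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Segal conjecture, for all finite groups, with coefficients in any
bounded below ring spectrum whose mod $p$ homology is a finitely generated algebra.
In particular $X^{tC_p}$ is the $p$-completion of $X$ when $X$ is one of the Thom
spectra $X(n)$, $T(n)$ or $y(n)$, although this fails for their colimits $MU$, $BP$
and $\F_p$. The result follows from a general criterion on the Steenrod coaction,
which contains the theorems of Burklund--Subramanian and Subramanian on $I$-complete
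spectra. We also show that no condition on mod $p$ homology can be both necessary and
sufficient.
\end{abstract}

\section{Introduction}

The Segal conjecture determines the stable cohomotopy of the classifying space of a
finite group. It was proved for $C_p$ by Lin and Gunawardena \cite{Lin,LDMA,Gun}, for
elementary abelian groups by Adams, Gunawardena and Miller \cite{AGM}, and in general
by Carlsson. For $p$-groups it takes the following form.

\begin{thm}[\cite{Car,MM}]\label{carlsson}
For a finite $p$-group $G$, the spectrum $\Ss^{BG}$ is $p$-adically equivalent to
$\bigoplus_{(K)}\Sus BW_GK$, where $(K)$ runs over the conjugacy classes of subgroups
and $W_GK=N_GK/K$.
\end{thm}

Fix a prime $p$. We say that a spectrum $X$ \emph{satisfies the Segal conjecture for
$G$} if the assembly map $X\otimes\Ss^{BG}\to X^{BG}$ is a $p$-adic equivalence. For
$G=C_p$ this says that the canonical map $X\to X^{tC_p}$, for the trivial action, is
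a $p$-adic equivalence. Burklund and Subramanian \cite{BS} raised the following
problem for $C_p$.

\begin{ques*}
Which spectra satisfy the Segal conjecture?
\end{ques*}

For $C_p$, finite spectra do, and so do sums of spheres by a theorem of Yuan
\cite{Yua}. The main result of \cite{BS} adds the bounded below spectra whose homology
is complete for the augmentation ideal $I$ of the Steenrod algebra $\A$. Subramanian
\cite{Sub} has since treated the same class for all finite $p$-groups. On the other
side, $MU$, $BP$ and $\F_p$ all fail, because their Tate constructions are periodic.

The standard ways of passing from the sphere to these three spectra are the sequences
of Thom spectra $X(n)$, $T(n)$ and $y(n)$ \cite{Rav84,Rav86,DHS,MRS}. (Here $T(n)$ is
Ravenel's summand of $X(p^n)_{(p)}$, not a telescope.) Already for $X(p)$, $T(1)$ and
$y(1)$ no power of $I$ kills the Thom class, so the results above do not apply. Our
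main theorem shows that the Segal conjecture nevertheless holds at every finite stage.

\begin{thm}[Theorem~\ref{allgroups}]\label{main}
Let $X$ be a bounded below spectrum whose mod $p$ homology is pro-thin. Then $X$
satisfies the Segal conjecture for every finite group. In particular
$X^\wedge_p\simeq X^{tC_p}$, and for every finite $p$-group $G$
\[ (X^{BG})^\wedge_p\simeq\bigoplus_{(K)}\bigl(X\otimes\Sus BW_GK\bigr)^\wedge_p. \]
\end{thm}

\begin{defn}\label{thin}
Write $\A_*=\F_p[\xi_1,\xi_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\dots)$, omitting the
$\tau_i$ if $p=2$. An $\A_*$-comodule $N$ is \emph{thin} if its coaction takes values
in $C\otimes N$ for some subalgebra
\[ C=\F_p\bigl[\xi_1^{p^{a_1}},\xi_2^{p^{a_2}},\dots\bigr]\otimes
\Lambda(\tau_0,\dots,\tau_m)\qquad\text{with } a_i\to\infty. \]
It is \emph{pro-thin} if it has subcomodules $N=N_0\supseteq N_1\supseteq\cdots$ such
that each $N_j/N_{j+1}$ is thin and $N\cong\lim_j N/N_j$. The subalgebra $C$ may
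depend on $j$.
\end{defn}

A trivial comodule is thin, so an $I$-complete comodule is pro-thin. Thus
Theorem~\ref{main} contains the cases treated in \cite{BS} and \cite{Sub}. The new
cases include the following.

\begin{corr}[Examples~\ref{exring}--\ref{excompact}]\label{cor}
The following spectra satisfy the Segal conjecture for every finite group.
\begin{enumerate}
\item Bounded below homotopy ring spectra whose mod $p$ homology is a finitely
generated algebra, such as $X(n)$, $T(n)$ and $y(n)$.
\item Bounded below spectra with mod $p$ cohomology of finite type such that, for each
class $x$ and each $s\geq0$, the Milnor operations $P^s_i$ and $Q_i$ vanish on $x$ for
all large $i$.
\item Connective $\E_1$-rings $R$ which are compact as $\E_1$-rings and have
$\pi_0(R)/p=\F_p$.
\end{enumerate}
\end{corr}

Part (3) is false for $\E_2$-rings, since $\F_p$ is obtained from $\Ss$ by attaching
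one $\E_2$-cell. One might hope to refine Definition~\ref{thin} to a necessary and
sufficient condition. This is impossible.

\begin{thm}[Example~\ref{exwild}]\label{wild}
There are connective $p$-complete spectra $X$ and $X'$ of finite type, with isomorphic
homology comodules, such that $X$ satisfies the Segal conjecture for $C_p$ and $X'$
does not.
\end{thm}

We now describe the proof of Theorem~\ref{main}. As in \cite{Lin} and \cite{BS}, a
limit of Adams resolutions reduces the case of $C_p$ to algebra. In \cite{BS} the
algebraic input is the theorem of \cite{LDMA,Gun} that the residue map
$\Sigma H^*(BC_p)[t^{-1}]\to\F_p$ is a $\Tor$-equivalence over $\A$. We need it to be a
$\Tor$-equivalence over the smaller Hopf algebra $\B\subseteq\A$ which acts trivially
on $C$-comodules.

To prove this we view $\A$, together with its grading, as a formal group of
automorphisms of the additive group. The Artin--Schreier map $t\mapsto t-t^p$
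identifies this group with the stabilizer of the point $t=1$. The source and target of
the map on $\Tor^\B$ then become the weight spaces of a single representation, taken
with respect to two different tori. For a general representation these weight spaces
differ. A Noetherian argument, which uses $a_i\to\infty$, shows that our
representation is locally finite, and this forces them to agree. The argument allows
coefficients in an unstable module. Those coefficients let us reach all finite groups
by induction along a normal subgroup of order $p$.

\begin{rmk}
Several ingredients have older sources. The substitution $t\mapsto t-t^p$ is the total
power operation, and our use of it is a group-theoretic form of the Singer construction
\cite{Sin,AGM}. Lemma~\ref{noeth} is a version over $\B$ of the Noetherian property of
finitely generated unstable modules \cite{MP}. For $\B=\A$, the relation between the
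residue map and Lannes' functor $T$ goes back to \cite{AGM,LZ}. What is new is the
passage to $\B$, and hence to the coefficients $X$.
\end{rmk}

\begin{rmk}
The Segal conjecture for smash powers holds for all bounded below spectra
\cite{NS,BR,Nik}, and the Segal conjecture for $\mathrm{THH}(X(n))$ is proved in
\cite{AKQ}. Those results concern the permutation action and the circle action. In
Theorem~\ref{main} the action is trivial.
\end{rmk}

Section~\ref{sec:formal} sets up the formal groups and proves the finiteness statement.
Section~\ref{sec:lin} contains the $\Tor$ calculation and Section~\ref{sec:main} the
proof of the main theorem. Section~\ref{sec:ex} gives the examples.

\section{The Steenrod algebra as a formal group}\label{sec:formal}

Put $k=\F_p$. For odd $p$, vector spaces carry a parity and the Koszul sign rule
applies. We write $H=H^*(BC_p)=k[t]\otimes\Lambda(e)$ and $w=|t|=2$. For $p=2$ we have
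$H=k[t]$ and $w=1$, and all mention of parity, $e$ and the $\tau_i$ should be ignored.

In this section and the next we fix $C$ as in Definition~\ref{thin}. After enlarging
$C$ we may assume that the $a_i$ are nondecreasing and that $a_1=\dots=a_m=0$. Milnor's
coproduct formula then shows that $C$ is a sub-Hopf algebra. Let $\B\subseteq\A$ be the
normal sub-Hopf algebra dual to $\A_*\otimes_Ck$. A comodule has its coaction in $C$
exactly when $\B$ acts trivially on it.

\begin{rec}
Let $R$ range over the finite-dimensional local commutative $k$-algebras with residue
field $k$, and write $\mathfrak m$ for the maximal ideal. A \emph{formal group}
$\Gamma$ is a functor sending $R$ to the group of grouplike elements of
$R\otimes k\Gamma$, where $k\Gamma$ is an irreducible cocommutative Hopf algebra. The
functor determines $k\Gamma$. A $k\Gamma$-module $V$ is the same as a natural
$R$-linear action of $\Gamma(R)$ on $R\otimes V$, and we put
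$H_*(\Gamma;V)=\Tor^{k\Gamma}_*(k,V)$.

Such a Hopf algebra is free over its sub-Hopf algebras, and a surjection of them is the
quotient by its Hopf kernel (see \cite[Section~3]{Mas}). So Shapiro's lemma and the
Hochschild--Serre spectral sequence are available. If $\Gamma_0$ is normal in $\Gamma$,
then $\Gamma$ acts on the bar complex $(k\Gamma_0)^{\otimes s}\otimes V$, by conjugation
on the first $s$ factors, and $\Gamma_0$ acts trivially on its homology.
\end{rec}

\begin{rec}
Let $\cT(R)=1+\mathfrak m_{\mathrm{even}}$ be the formal multiplicative group. Then
$k\cT$ is the algebra of locally constant functions $\Z_p\to k$, and $z\in\cT(R)$
corresponds to $\lambda\mapsto z^\lambda$. Every $k\cT$-module is flat. Every
finite-dimensional one is a sum of characters $\chi^\lambda\colon z\mapsto z^\lambda$
with $\lambda\in\Z_p$.

For a $\cT$-module $U$ and $d\in\Z$, the \emph{stalk} $U_{(d)}$ is the part of parity
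$d$ of the coinvariants of $U\otimes\chi^{-d}$. This functor is exact and preserves
sums. An element maps to zero in $U_{(d)}$ if it is killed by a function with value $1$
at $d$. We put $U^\gr=\bigoplus_{d\in\Z}U_{(d)}$. A graded vector space $U$ is a
$\cT$-module with $z$ acting by $z^d$ in degree $d$, and then $U^\gr=U$.

Given $\chi\colon\Gamma\to\cT$, write $H_{s,d}(\Gamma;V)$ for the part of parity $d$ of
$H_s(\Gamma;V\otimes\chi^{-d})$. If $\chi$ is surjective with kernel $\Gamma_0$, the
Hochschild--Serre spectral sequence collapses and gives
\begin{equation}\label{HS}
H_{s,d}(\Gamma;V)\cong H_s(\Gamma_0;V)_{(d)}.
\end{equation}
\end{rec}

\begin{rec}[Milnor \cite{Mil}]
Let $\tG(R)$ be the group of $R$-algebra automorphisms of $R\otimes H$ of the form
\[ t\mapsto z^wt+\sum_{i\geq1}\xi_it^{p^i},\qquad
e\mapsto ze+\sum_{i\geq0}\tau_it^{p^i}. \]
Here $z\in\cT(R)$, the $\xi_i\in\mathfrak m$ are even, the $\tau_i\in\mathfrak m$ are
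odd, and the sums are finite. Let $\chi\colon\tG\to\cT$ record $z$, and let $\cG$ be its
kernel. Then $k\cG=\A$ and $\tG=\cG\rtimes\cT$, where $\cT$ acts on $\A$ through the
grading. So a graded $\A$-module is a $\tG$-module. Conversely, if $V$ is a
$\tG$-module then $V^\gr$ is a graded $\A$-module.

Taking $z=1$ and allowing infinite sums with arbitrary coefficients gives a larger group
$\Hom_{\mathrm{alg}}(\A_*,R)$. It acts on $R\otimes\widehat N$ for every bounded below
$\A$-module $N$, where $\widehat N=\prod_dN^d$. The equations $\xi_i^{p^{a_i}}=0$ for
all $i$ and $\tau_0=\dots=\tau_m=0$ define a normal subgroup of it, namely the kernel of
restriction to $C$. Let $\cN$ be the intersection of this subgroup with $\cG$, and put
$\tN=\cN\rtimes\cT$. Then $k\cN=\B$. Taking stalks of the bar complex in \eqref{HS}
gives
\begin{equation}\label{tor}
H_{s,d}(\tN;V)\cong\Tor_s^\B(k,V^\gr)^d.
\end{equation}
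\end{rec}

\begin{cons}
Let $\cS\subseteq\tG$ be the stabilizer of the point $(t,e)=(1,0)$, that is, the
subgroup preserving the ideal $(t-1,e)$. Put $\cK=\cS\cap\cN$, a normal subgroup of
$\cS$. Let $q\in\Hom_{\mathrm{alg}}(\A_*,k)$ be given by $q(t)=t-t^p$ and $q(e)=e$. It
acts on modules as the total operation $\sum(-1)^iP^i$, or $\sum\mathrm{Sq}^i$.
\end{cons}

\begin{lem}\label{AS}
The formula $\varphi(g)=q^{-1}gq$ defines an isomorphism $\varphi\colon\cS\to\tG$. It
commutes with $\chi$ and carries $\cK$ onto $\cN$.
\end{lem}

\begin{proof}
Put $u=t-t^p$. An additive polynomial in $t$ vanishes at $1$ if and only if it is an
additive polynomial in $u$. For $g\in\cS(R)$ this applies to $g(u)$ and to $g(e)-ze$.
Hence $g$ restricts to an automorphism of $R[u]\otimes\Lambda(e)$ of the displayed form,
with the same $z$. Renaming $u$ as $t$ gives $\varphi(g)$.

Conversely, suppose that such an automorphism sends $u$ to $u+n$. The coefficients of
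$n$ are nilpotent. So there is a unique extension to $R\otimes H$ which is the identity
modulo $\mathfrak m$, given by the finite sum $t\mapsto t+n+n^p+n^{p^2}+\cdots$. This
extension lies in $\cS(R)$. The last claim holds because the equations defining $\cN$
are invariant under conjugation by $q$.
\end{proof}

The rest of this section proves the finiteness statement on which everything depends.
Let $F\subseteq H$ be the submodule with basis $t,t^p,t^{p^2},\dots$.

\begin{lem}\label{noeth}
For every $n$, each $\B$-submodule of $F^{\otimes n}$, graded or not, is finitely
generated.
\end{lem}

\begin{proof}
A basis is given by $x_b=t^{p^{b_1}}\otimes\dots\otimes t^{p^{b_n}}$ for
$b\in\mathbb N^n$. The \emph{pattern} of $b$ is the weak ordering of $\{1,\dots,n\}$
given by the sizes of its entries. Order $\mathbb N^n$ by comparing decreasing
rearrangements lexicographically, and break ties by a fixed total order on patterns.
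This is a well-ordering, and $c\leq b$ implies $\max c\leq\max b$.

Suppose that a submodule $U$ is not finitely generated. Choose successively
$f_j\in U\setminus\sum_{i<j}\B f_i$ with leading exponent as small as possible. Pass to
a subsequence in which the leading exponents have a common pattern, and in which the
smallest entry, and each gap between consecutive distinct entries, is constant or tends
to infinity. Let $f$ be the first member of the subsequence and $b$ its leading
exponent. Let $b'$ be the leading exponent of a much later member. Then there is a
partition $\{1,\dots,n\}=S_0\sqcup\dots\sqcup S_h$, with $S_0$ possibly empty, such that
\begin{itemize}
\item the entries of $b$ on $S_{l-1}$ are smaller than those on $S_l$;
\item $b'=b+i_l$ on $S_l$, where $i_0=0$ and the differences $i_l-i_{l-1}$ are as large
as we like.
\end{itemize}
Put $r_l=\sum_{j\in S_l}p^{b_j}$. We arrange that $i_l-i_{l-1}>\max b$ and, using
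$a_i\to\infty$, that $r_l<p^{a_{i_l}}$ for $1\leq l\leq h$. The Milnor basis element
$\vartheta$ dual to $\xi_{i_1}^{r_1}\cdots\xi_{i_h}^{r_h}$ then lies in $\B$. We claim
that $\vartheta f$ has leading exponent $b'$. Subtracting a multiple of $\vartheta f$
from the later member then contradicts the minimality of $b'$.

We have $\vartheta x_c=\sum x_{c'}$. The sum runs over the partitions
$S'_0\sqcup\dots\sqcup S'_h$ with $\sum_{j\in S'_l}p^{c_j}=r_l$ for $l\geq1$, and
$c'=c+i_l$ on $S'_l$. Let $c\leq b$. The decreasing rearrangement of $c'$ lists the
entries on $S'_h$ first, then those on $S'_{h-1}$, and so on. Compare the decreasing
rearrangements of $c|S'_h$ and $b|S_h$. Neither is a proper initial segment of the
other, since both have power sum $r_h$. The first is a subsequence of the rearrangement
of $c$, and the second is an initial segment of the rearrangement of $b$. So if they
differ, the first is smaller at the first difference, and $c'<b'$.

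If they agree, then the rearrangements of $c$ and $b$ share their first $|S_h|$ entries.
The remaining entries of $c$ are lexicographically at most those of $b$, and so are
smaller than the shared ones. Thus $S'_h$ is the set of positions of the $|S_h|$ largest
entries of $c$. Remove these and repeat with $S'_{h-1},\dots,S'_1$, and finally compare
the entries on $S'_0$ and $S_0$. We find that $c'<b'$ unless $c$ is a rearrangement of
$b$ and the $S'_l$ are its consecutive blocks. In that case $c'$ has the same pattern as
$c$, so $c'\leq b'$ with equality only for $c=b$. This proves the claim.
\end{proof}

\begin{lem}\label{locfin}
Let $V$ be an $\cS$-module which is a quotient of the restriction to $\cS$ of an
unstable $\A$-module. Then each $H_s(\cK;V)$ is a union of finite-dimensional
$\cS$-submodules.
\end{lem}

\begin{proof}
Call a graded $\A$-module \emph{small} if it has a finite filtration whose layers are
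subquotients of shifts of tensor powers of $F$. Call it \emph{locally small} if it is a
union of small submodules. Locally small modules are closed under sums, tensor products
and subquotients. We make three observations.

First, a small module is Noetherian over $k\cK$. Indeed, $q(F)\subseteq F$ is the kernel
of evaluation at $t=1$, so it is a $\cK$-submodule with trivial one-dimensional
quotient. By Lemma~\ref{AS}, $q$ identifies the $\cN$-module $F$ with the $\cK$-module
$q(F)$. So $F^{\otimes n}$ has a finite $\cK$-stable filtration with layers
$q(F)^{\otimes j}$, and these are Noetherian by Lemma~\ref{noeth}.

Second, unstable modules are locally small. By \cite{LS}, an unstable module embeds in a
sum of modules $H^*(BW)\otimes J$, with $W$ elementary abelian and $J$ finite. The
algebra $H^*(BW)$ is generated by finitely many copies of the small module $ke+F$, so it
is locally small.

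Third, $\A$ with the conjugation action is locally small. Let $\mathfrak n\subseteq\A_*$
be the augmentation ideal. The graded duals of the $\A_*/\mathfrak n^{j+1}$ form an
exhaustive filtration of $\A$ by submodules, whose $j$th layer embeds in the $j$th tensor
power of the module of primitives. A primitive is a derivation $\partial$ of $H$,
determined by $\partial t$ and $\partial e$, both of which lie in $F$. Derivations kill
$p$th powers, so $(g\partial g^{-1})(t)=g(\partial t)$ for $g\in\cG(R)$. If $\partial t=0$
then also $(g\partial g^{-1})(e)=g(\partial e)$. So the module of primitives is small.

It follows that $(k\cK)^{\otimes s}\otimes V$ is an $\cS$-subquotient of a locally small
module. Take a cycle in it. The $\cS$-submodule it generates consists of cycles and is
finitely generated over $k\cK$. Since $\cK$ acts trivially on homology, the image of
this submodule in $H_s(\cK;V)$ is finite-dimensional.
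\end{proof}

\section{Lin's theorem over $\B$}\label{sec:lin}

\begin{rec}[Lannes \cite{Lan}]\label{lannes}
An \emph{unstable $H$-module} is an unstable $\A$-module with an $H$-action satisfying
the Cartan formula. The functor $N\mapsto H\otimes N$, from unstable modules to unstable
$H$-modules, has a left adjoint $\Fix$. Write $\eta\colon M\to H\otimes\Fix M$ for the
unit. We use the following facts.
\begin{enumerate}
\item The functor $TN=\Fix(H\otimes N)$ is exact and commutes with sums and suspensions.
\item Call a space \emph{$p$-finite} if it is $\pi$-finite and its homotopy groups are
$p$-groups. For such a space $Y$, evaluation induces $TH^*Y\cong H^*\Map(BC_p,Y)$.
\item If $C_p$ acts on a $p$-finite space $Z$, then the map
$BC_p\times Z^{hC_p}\to Z_{hC_p}$ induces $\Fix H^*(Z_{hC_p})\cong H^*(Z^{hC_p})$.
\end{enumerate}
For (2) see also \cite{DFS}. Statement (3) is obtained from (2) for $Y=Z_{hC_p}$ by
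passing to the fiber over the identity of $BC_p$; see \cite[Chapter~4]{Lan}.
\end{rec}

For an unstable $H$-module $M$ put $LM=\Sigma M[t^{-1}]$. The module $LH$ is
one-dimensional in each degree, and the projection $\res\colon LH\to k$ to degree zero is
$\A$-linear. It induces an isomorphism on $\Tor_*^\A(k,-)$ by \cite{LDMA,Gun}; see also
\cite{AGM}.

\begin{thm}\label{linB}
For every unstable $H$-module $M$, the composite
\[ \epsilon\colon LM\xrightarrow{\ L\eta\ }LH\otimes\Fix M
\xrightarrow{\ \res\otimes1\ }\Fix M \]
induces an isomorphism on $\Tor^\B_*(k,-)$.
\end{thm}

The proof is given at the end of the section, after three lemmas.

\begin{cons}\label{consV}
Both $H$ and $\tG$ act on $\prod_d(LM)^d$. Put
\[ V(M)=\Bigl\{x\in\prod_d(LM)^d : tx=x,\ ex=0\Bigr\}. \]
This is the annihilator of the ideal $(t-1,e)$, so it is an $\cS$-module. Regard it as a
$\tG$-module through $\varphi^{-1}$, and let $\Theta(M)=V(M)^\gr$ be the resulting graded
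$\A$-module.

The space $V(H)$ is spanned by $\delta=\sum_{j\in\Z}et^j$, or by $\sum_jt^j$ if $p=2$.
Since $\res$ is equivariant and nonzero on $\delta$, the group $\cS$ fixes $\delta$. So
for an unstable module $N$, the module $V(H\otimes N)=\delta\otimes N$ is the restriction
of $N$ to $\cS$. Here $z\in\cT(R)$ acts as $\varphi^{-1}(z)=qzq^{-1}$. Therefore
$q^{-1}\colon V(H\otimes N)\to\widehat N$ is $\cT$-equivariant. Taking the degree $d$
component on the stalk at $d$ gives a natural map of graded vector spaces
\[ \theta\colon\Theta(H\otimes N)\to N. \]
If $N$ is bounded above then $\widehat N=N$, and $\theta$ is bijective.
\end{cons}

\begin{lem}\label{shapiro}
The functor $V$ is exact and preserves sums. There is a natural isomorphism
$\Tor^\B_s(k,LM)^d\cong H_{s,d}(\cS\cap\tN;V(M))$.
\end{lem}

\begin{proof}
Let $V^+\subseteq\prod_d(LM)^d$ consist of the elements fixed by $t$. If $p=2$ then
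$V(M)=V^+\cong(LM)^0$. If $p$ is odd then $V^+\cong(LM)^0\oplus(LM)^1$. In that case
choose $i>m$, so that $Q_i\in\B$. The operators $e$ and $Q_i$ commute with $t$ and square
to zero, and their anticommutator is $\pm t^{p^i}$. Hence
$V^+\cong\Lambda(Q_i)\otimes V(M)$. The first claim follows.

Let $P\subseteq\prod_d(LM)^d$ consist of the elements fixed by some $t^{p^r}$. Each
element of $\A$ or of $k\cT$ commutes with $t^{p^r}$ for large $r$, so $P$ is a
$\tG$-submodule. An element fixed by $t^{p^r}$ is uniquely a sum, over the residue classes
modulo $p^r$, of the characteristic function of the class times an element of $V^+$. Thus
$k\cT\otimes V^+\cong P$. In particular $x\mapsto x_d$ identifies $P_{(d)}$ with $(LM)^d$,
so that $P^\gr\cong LM$.

Let $\mathcal L\subseteq\tN$ be the subgroup of the maps $t\mapsto z^wt$,
$e\mapsto ze+\tau_it^{p^i}$. For $p=2$ this is $\cT$. It acts simply transitively on the
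$R$-points congruent to $(1,0)$ modulo $\mathfrak m$. So the multiplication map
$\mathcal L\times(\cS\cap\tN)\to\tN$ is bijective. We have just seen that
$k\mathcal L\otimes V(M)\cong P$. Hence the $\tN$-module $P$ is induced from the
$(\cS\cap\tN)$-module $V(M)$. Now apply Shapiro's lemma and \eqref{tor}.
\end{proof}

\begin{lem}\label{compare}
Let $f$ be a map of unstable $H$-modules, and fix $s$ and $d$. Then $Lf$ induces an
isomorphism on $\Tor_s^\B(k,-)^d$ if and only if $\Theta(f)$ does.
\end{lem}

\begin{proof}
Consider the subgroups $\cS'=\cS\cap\tN$ and $\cS''=\varphi^{-1}(\tN)$ of $\cS$. On both,
the kernel of $\chi$ is $\cK$. On both, $\chi$ is surjective. This is clear for $\cS''$.
For $\cS'$, given $z\in\cT(R)$, choose $i$ so large that $(1-z^w)^{p^{a_i}}=0$ and take
\[ t\mapsto z^wt+(1-z^w)t^{p^i},\qquad e\mapsto ze. \]
So every $\cS/\cK$-module has two $\cT$-actions, one from $\cS'/\cK$ and one from
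$\cS''/\cK$. Apply this to $H_s(\cK;V(M))$. By \eqref{HS} and Lemma~\ref{shapiro}, its
stalk at $d$ for the first action is $\Tor_s^\B(k,LM)^d$. By \eqref{HS} and \eqref{tor},
its stalk at $d$ for the second action is $\Tor^\B_s(k,\Theta(M))^d$.

Let $U$ be the kernel or the cokernel of $H_s(\cK;V(f))$. Since stalks are exact, we must
show that $U_{(d)}$ vanishes for one action if and only if it vanishes for the other. The
module $V(M)$ is a quotient of $V(H\otimes M)=M$. So Lemma~\ref{locfin} shows that $U$ is a
union of finite-dimensional $\cS$-modules.

A finite-dimensional $\tG$-module has finitely many $\cT$-weights, and $\A^n$ raises
weights by $n$. So $I$ acts nilpotently on it, and its composition factors are characters
$\chi^\lambda$. By Lemma~\ref{AS} the same holds for $\cS$. For either action, then,
$U_{(d)}=0$ exactly when no finite-dimensional submodule of $U$ has a composition factor
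$\chi^d$ of parity $d$.
\end{proof}

\begin{lem}\label{fix}
The map $\gamma=\theta\circ\Theta(\eta)\colon\Theta(M)\to\Fix M$ is bijective.
\end{lem}

\begin{proof}
Both functors are right exact, and $M$ is the cokernel of a map between modules of the
form $H\otimes N$. So we may take $M=H\otimes N$. As functors of $N$, both sides are exact
and commute with sums and suspensions. By \cite{LS}, $N$ is the kernel of a map between sums
of modules $H^*(BW)\otimes J$ with $J$ finite. Filtering $J$ by degree reduces us to
\[ N=H^*(BW)=k[y_1,\dots,y_r]\otimes\Lambda(f_1,\dots,f_r),\qquad W=(\Z/p)^r. \]

By Recollection~\ref{lannes}(2) we have $TN=\prod_{v\in W}N$. The component of $\eta$ at $v$
sends $y_i$ to $y_i+v_it$ and $f_i$ to $f_i+v_ie$. Since $t\delta=\delta$ and $e\delta=0$, the
component of $V(\eta)$ at $v$ is the translation $\rho_v\colon y_i\mapsto y_i+v_i$,
$f_i\mapsto f_i$. Thus $\gamma$ is induced by the ring map
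\[ \psi=(q^{-1}\rho_v)_{v}\colon N\to\prod_{v\in W}\widehat N. \]
This map is $\cT$-equivariant, where $z$ acts on the source as $qzq^{-1}$. All stalks of the
source below refer to this action.

We claim that $N_{(d)}=0$ for $d<0$. We have $q^{-1}(y_i)=\sum_{j\geq0}y_i^{p^j}$. Let $x$ be
a monomial with $a$ exterior factors and $b$ polynomial factors. The degrees which occur in
$q^{-1}(x)$ lie in the set of numbers
\[ a+w(c_1+\dots+c_b),\qquad c_j\in\{0,1,p,p^2,\dots\}. \]
This set is compact in $\Z_p$ and consists of nonnegative integers. So some locally constant
function vanishes on it and takes the value $1$ at $d$. That function kills $x$, because
$q^{-1}$ is injective and equivariant. This proves the claim.

Put $u_i=y_i-y_i^p$, an element of weight $w$. Every component of $\psi$ sends $u_i$ to $y_i$
and fixes $f_i$. The $u_i$ are local coordinates at each of their common zeros $v\in W$. By the
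Chinese remainder theorem, $\psi$ induces isomorphisms
\[ N/(u_1,\dots,u_r)^n\cong\prod_{v\in W}N/(y_1,\dots,y_r)^n. \]
Take $n>d$. The stalk of the right side at $d$ is $(TN)^d$. The ideal $(u_1,\dots,u_r)^n$ is a
quotient of a sum of copies of $N\otimes\chi^{wn}$, so its stalk at $d$ vanishes by the claim.
Hence $N_{(d)}\cong(TN)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linB}]
Suppose first that $M=H$, so that $\epsilon=\res$. We have $\Theta(H)=k$.
Lemma~\ref{compare}, applied to $H\to0$, shows that $\Tor^\B_*(k,LH)$ vanishes in negative
degrees. So if $K=\ker(\res)$, then each $\Tor^\B_s(k,K)$ is bounded below. Suppose that one
of these is nonzero, and take the least such $s$. The Hochschild--Serre spectral sequence
gives
\[ k\otimes_\A\Tor_s^\B(k,K)\cong\Tor_s^\A(k,K)=0, \]
which contradicts Nakayama's lemma. So $\res$ is a $\Tor^\B$-isomorphism. Filtering by degree,
the same is true of $\res\otimes1\colon LH\otimes N\to N$ whenever $N$ is concentrated in
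finitely many degrees.

For general $M$, let $N$ be the quotient of $\Fix M$ by the elements of degree greater than
$n$. By Lemma~\ref{fix} and Construction~\ref{consV}, the map $M\to H\otimes N$ induces a
bijection on $\Theta$ in degrees at most $n$. The group $\Tor_s^\B(k,-)^d$ depends only on
the part of a module in degrees at most $d$. So by Lemma~\ref{compare}, the map
$LM\to LH\otimes N$ is a $\Tor^\B$-isomorphism in degrees at most $n$. The same holds for
$LH\otimes N\to N$ and for $\Fix M\to N$, and hence for $\epsilon$. Finally, $n$ was arbitrary.
\end{proof}

\begin{rmk}
The hypothesis $a_i\to\infty$ in Theorem~\ref{linB} is necessary. If $a_i\leq a$ for all $i$,
then multiplication by $t^{p^a}$ is $\B$-linear. In that case $\Tor_0^\B(k,LH)$ is periodic,
so it is not $k$.
\end{rmk}

\section{The Segal conjecture for pro-thin spectra}\label{sec:main}

Throughout this section $X$ is a bounded below spectrum with pro-thin homology. We begin
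with the group $C_p$, in a form suited to induction.

\begin{thm}\label{cyclic}
Let $C_p$ act on a $p$-finite space $Z$. The canonical map
\[ X\otimes\Sus(Z^{hC_p})\to(X\otimes\Sus Z)^{hC_p}\to(X\otimes\Sus Z)^{tC_p} \]
is a $p$-adic equivalence.
\end{thm}

\begin{proof}
Let $\lambda$ be a faithful complex character of $C_p$, and put
$Y_j=\Sigma(\Ss^{-j\lambda}\otimes\Sus Z)_{hC_p}$. Then
$(X\otimes\Sus Z)^{tC_p}\simeq\lim_jX\otimes Y_j$, naturally in $X$ and $Z$. See
\cite[Section~16]{GM}, or the proof of \cite[Lemma~3.2]{BS}, which applies to any action.
The map of the theorem is obtained by tensoring $X$ with a compatible family of maps
$\Sus Z^{hC_p}\to Y_j$. Let $E_j$ be their cofibers. Each $E_j$ is bounded below and of
finite type, and we must show that $\lim_j(X\otimes E_j)^\wedge_p=0$.

Put $M=H^*(Z_{hC_p})$. The Thom isomorphism gives $\colim_jH^*Y_j\cong LM$. The induced map
$LM\to H^*(Z^{hC_p})\cong\Fix M$ is $\epsilon$, up to a unit. For $Z$ a point this holds
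because the unit of $\F_p^{tC_p}$ is nonzero. In general it follows by naturality for the
equivariant map $Z^{hC_p}\to Z$, together with Recollection~\ref{lannes}(3).

By Theorem~\ref{linB}, $\epsilon$ is surjective on $\Tor_0$. Its target is bounded below, so
$\epsilon$ is surjective. Hence $K=\colim_jH^*E_j$ is the kernel of $\epsilon$, and
$\Tor^\B_*(k,K)=0$ for every $\B$ as in Section~\ref{sec:formal}.

Regard comodules as left $\A$-modules, graded cohomologically. We claim that
$\Ext^{*,*}_\A(K,H_*X)=0$. Choose a free resolution $P_\bullet\to K$. If $N$ is thin, then some
$\B$ acts trivially on it, and
\[ \Hom_\A(P_\bullet,N)=\Hom_{\A/\!/\B}(k\otimes_\B P_\bullet,N). \]
The complex $k\otimes_\B P_\bullet$ is acyclic, consists of free $\A/\!/\B$-modules, and
vanishes in negative homological degrees. So it is contractible, and $\Hom_\A(P_\bullet,N)$
is acyclic. If $N$ is pro-thin, then $\Hom_\A(P_\bullet,N)$ is the limit of a tower of
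surjections between acyclic complexes, so it is again acyclic. This proves the claim.

By \cite{Bou}, the $p$-completion of a bounded below spectrum is the totalization of its
cosimplicial Adams resolution. Therefore
\[ \lim_j(X\otimes E_j)^\wedge_p\simeq
\mathrm{Tot}\Bigl(\lim_j\F_p^{\otimes\bullet+1}\otimes X\otimes E_j\Bigr). \]
In cosimplicial degree $s$, the $j$th term has homotopy groups
$\Hom(\A^{\otimes s}\otimes H^*E_j,H_*X)$. For fixed $j$, a given degree of this group involves
only a finite-dimensional part of $H^*E_j$. So the tower is Mittag-Leffler, and the limit has
homotopy groups $\Hom(\A^{\otimes s}\otimes K,H_*X)$. These form the standard complex computing
\[ \Ext_\A(k,\Hom(K,H_*X))\cong\Ext_\A(K,H_*X)=0. \]
The spectral sequence of the totalization has zero $E_2$-page, so the totalization vanishes.
\end{proof}

\begin{thm}\label{allgroups}
Let a finite group $G$ act on a $p$-finite space $Z$. The assembly map
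\[ X\otimes(\Sus Z)^{hG}\to(X\otimes\Sus Z)^{hG} \]
is a $p$-adic equivalence.
\end{thm}

\begin{proof}
Call a spectrum $E$ with $G$-action \emph{good for $G$} if
$X\otimes E^{hG}\to(X\otimes E)^{hG}$ is a $p$-adic equivalence. Good objects form a thick
subcategory which is invariant under $p$-adic equivalence. Put $E=\Sus Z$.

Let $G=C_p$. Theorem~\ref{cyclic}, applied to $\Ss$ and to $X$, shows that
$X\otimes E^{tC_p}\to(X\otimes E)^{tC_p}$ is a $p$-adic equivalence. Homotopy orbits commute
with $X\otimes-$, so $E$ is good by the norm cofiber sequence.

Next let $G$ be a nontrivial $p$-group, and induct on its order. Choose a normal subgroup
$C_p\subseteq G$. There is a $G/C_p$-equivariant cofiber sequence
\[ \Sus(Z_{hC_p})\to E^{hC_p}\to E^{tC_p}. \]
The canonical map $\Sus(Z^{hC_p})\to E^{tC_p}$ is $G/C_p$-equivariant, and it is a $p$-adic
equivalence by Theorem~\ref{cyclic}. The spaces $Z_{hC_p}$ and $Z^{hC_p}$ are $p$-finite, so by
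induction $E^{hC_p}$ is good for $G/C_p$. The assembly map for $G$ is the composite
\[ X\otimes E^{hG}\to(X\otimes E^{hC_p})^{h(G/C_p)}\to
\bigl((X\otimes E)^{hC_p}\bigr)^{h(G/C_p)}. \]
We have just shown that the first map is a $p$-adic equivalence, and the second is one by the
case of $C_p$.

Finally let $G$ be any finite group, with Sylow $p$-subgroup $P$. Since $E$ is good for $P$,
the coinduced object $\mathrm{Coind}_P^GE$ is good for $G$. The composite
$E\to\mathrm{Coind}_P^GE\to E$ of the unit and the transfer is multiplication by $[G:P]$ on
underlying spectra. So $E$ is $p$-adically a retract of a good object.
\end{proof}

Theorem~\ref{main} is the case where $Z$ is a point. Its last sentence follows from
Theorem~\ref{carlsson} and the fact that $X^{tC_p}$ is $p$-complete \cite[Lemma~I.2.9]{NS}.

\section{Examples and counterexamples}\label{sec:ex}

\begin{ex}\label{exring}
Let $R$ be a bounded below homotopy ring spectrum such that $H_*R$ is a finitely generated
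algebra. Then $H_*R$ is thin. This applies to $X(n)$, $T(n)$ and $y(n)$, and to tensor
products of these. For each of them, the groups $(R^\wedge_p)^i(BG)$ vanish for all $i>0$ and
all finite $p$-groups $G$.
\end{ex}

\begin{proof}[Details]
The coaction is a ring map, and its values on the generators involve finitely many $\xi_i$ and
$\tau_i$. The homology of $X(n)$ or $T(n)$ is polynomial on finitely many classes
\cite{Rav84,Rav86}. The homology of $y(n)$ is the subalgebra of $\A_*$ generated by the
conjugates of $\xi_1,\dots,\xi_n$ and $\tau_0,\dots,\tau_{n-1}$ \cite{MRS}. These spectra are
connective, so the vanishing follows from the formula in Theorem~\ref{main}.
\end{proof}

\begin{ex}
Let $X$ be bounded below with $H^*X$ of finite type. Suppose that for each $x\in H^*X$ and each
$s$ we have $P_i^sx=0$ and $Q_ix=0$ for all large $i$, where $P_i^s$ is dual to $\xi_i^{p^s}$.
Then $H_*X$ is pro-thin.
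\end{ex}

\begin{proof}[Details]
The algebra $\B$ is generated by the $P^s_i$ with $s<a_i$ and, for odd $p$, the $Q_i$ with $i>m$
\cite[Chapter~15]{Mar83}. Given $n$, take $m$ large and let $a_i$ tend to infinity slowly. Then
$\B$ acts trivially on the classes of degree at most $n$. Since $\B$ is normal, it acts trivially
on the submodule $M_n$ that they generate. So $H_*X$ is the limit of the thin quotients
$M_n^\vee$.
\end{proof}

\begin{ex}\label{excompact}
Let $R$ be a connective $\E_1$-ring which is compact as an $\E_1$-ring, with $\pi_0(R)/p=\F_p$.
Then $R$ satisfies the Segal conjecture for every finite group $G$.
\end{ex}

\begin{proof}[Details]
By the Hopkins--Mahowald theorem, $\F_p$ is the Thom spectrum of a double loop map out of
$\Omega^2S^3$. The spectrum $y(n)$ is the Thom spectrum of its restriction to
$\Omega J_{p^n-1}S^2$ \cite{MRS}. So $\F_p=\colim_ny(n)$ as an $\E_1$-ring, and the map $R\to\F_p$
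factors through some $Y=y(n)$ with $n\geq1$.

The cotangent complex of a compact $\E_1$-ring is compact, and it is the fiber of
$R\otimes R\to R$ \cite[Theorem~7.3.5.1]{HA}. So $R$ lies in the thick subcategory of bimodules
generated by $R\otimes R$. Hence each $Y\otimes_R\dots\otimes_RY$ lies in the thick subcategory of
spectra generated by $Y\otimes\dots\otimes Y$. By Example~\ref{exring} it satisfies the Segal
conjecture.

Let $J$ be the fiber of $R\to Y$, a connective bimodule. Let $J_j$ be its $j$th tensor power over
$R$, and define $J_{j+1}\to J_j$ using the last factor. The cofiber $J_j\otimes_RY$ of this map is
finitely built from the spectra $Y\otimes_R\dots\otimes_RY$. So if $\Delta$ denotes the mod $p$
reduction of the cofiber of the assembly map, then $\Delta(R)\simeq\lim_j\Delta(J_j)$.

For a $Y$-module $N$, the maps in the tower $J_j\otimes_RN$ are null. Each $\tau_{\leq i}(R/p)$ is
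a finite extension of $\F_p$-modules, and these are $Y$-modules. It follows that the tower
\[ \tau_{\leq i}(J_j/p)\simeq\tau_{\leq i}\bigl(J_j\otimes_R\tau_{\leq i}(R/p)\bigr) \]
is pro-zero for each $i$. Hence $\lim_j(J_j/p)^{BG}=0$. By Theorem~\ref{carlsson} and a transfer
argument, $\Ss^{BG}$ is $p$-adically connective. So also $\lim_j(J_j/p)\otimes\Ss^{BG}=0$, and
therefore $\Delta(R)=0$.
\end{proof}

\begin{ex}\label{exwild}
There are connective spectra $X$ and $X'$, whose homotopy groups are finite $p$-groups, such that
$H_*X\cong H_*X'$ as comodules, the map $X\to X^{tC_p}$ is an equivalence, and the map
$X'\to(X')^{tC_p}$ is not.
\end{ex}

\begin{proof}[Details]
We first build a tower $D_0\leftarrow D_1\leftarrow\cdots$ of finite $p$-torsion spectra with
$D_0\neq0$ and $\lim_jD_j=0$, whose maps induce split surjections of homology comodules. We
construct the duals $B_j$, starting from $B_0=\Ss/p$.

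Let $\overline\Ss$ be the fiber of $\Ss\to\F_p$. There are no nonzero maps from $\F_p$ to a sphere
\cite{Mar74}, so $\overline\Ss^{\otimes2}\otimes B_j\to B_j$ is an isomorphism on cohomotopy. The
cohomotopy groups of finite $p$-torsion spectra are finite, so no $\lim^1$ term arises from the
skeleta of $\overline\Ss^{\otimes2}$. Hence there is a finite skeleton $S'$ such that
$S'\otimes B_j\to B_j$ is injective on cohomotopy in degrees between $-j$ and $j$. Let $B_{j+1}$ be
its cofiber. The map $B_j\to B_{j+1}$ is zero on cohomotopy in these degrees. It is a split
injection of homology comodules, because the attaching map has Adams filtration at least two. So
the dual tower is as required. Let $E_j$ be the fiber of $D_j\to D_{j-1}$, with $D_{-1}=0$.

Put $P=\Sus BC_p$, with one cell in each dimension, and let $P_c$ be its quotient by the
$c$-skeleton. Starting from $X_{-1}=0$, we construct a tower $X_j$ and compatible maps
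$D_j\otimes P\to X_j$ which have finite fibers and are surjective on homology. Choose $c_j$ so large
that $E_j\otimes P_{c_j}$ is $j$-connective and its connectivity exceeds the dimension of the fiber
of $D_{j-1}\otimes P\to X_{j-1}$. Then the composite
\[ D_{j-1}\otimes P\to\Sigma E_j\otimes P\to\Sigma E_j\otimes P_{c_j} \]
extends over $X_{j-1}$. Let $X_j$ be the fiber of an extension. The induced map $D_j\otimes P\to X_j$
has the required properties.

A splitting of $H_*D_j\to H_*D_{j-1}$ gives a comodule map $H_*(D_{j-1}\otimes P)\to H_*X_j$. It sends
the kernel of $H_*(D_{j-1}\otimes P)\to H_*X_{j-1}$ into $H_*(E_j\otimes P_{c_j})$, hence to zero for
degree reasons. So it descends to a splitting of $H_*X_j\to H_*X_{j-1}$. Therefore
\[ X=\lim_jX_j\qquad\text{and}\qquad X'=\bigoplus_jE_j\otimes P_{c_j} \]
have isomorphic homology comodules.

Let $\Delta(Y)$ now denote the $p$-completed cofiber of $Y\to Y^{tC_p}$. This functor is exact and
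vanishes on finite spectra. It also commutes with the limit of any tower whose layers have
connectivity tending to infinity, since homotopy orbits and homotopy fixed points both do.
Theorem~\ref{cyclic}, for the trivial action on $BC_p$, shows that $\Delta(P)$ is a sum of $p-1$
copies of $P^\wedge_p$. So $\Delta(X')$ has the nonzero retract $D_0\otimes\Delta(P)$. On the other
hand,
\[ \Delta(X)\simeq\lim_j\Delta(X_j)\simeq\lim_jD_j\otimes\Delta(P). \]
By Theorem~\ref{carlsson}, $P^\wedge_p$ is a retract of $(\Ss^\wedge_p)^{BC_p}$. So $\Delta(X)$ is a
retract of a finite sum of copies of $(\lim_jD_j)^{BC_p}=0$.
\end{proof}

\begin{thebibliography}{LDMA80}\small

\bibitem[AGM85]{AGM} J. F. Adams, J. H. Gunawardena and H. Miller. The Segal conjecture for
elementary abelian $p$-groups. \emph{Topology} 24 (1985).

\bibitem[AKQ17]{AKQ} G. Angelini-Knoll and J. D. Quigley. The Segal conjecture for topological
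Hochschild homology of the Ravenel spectra. arXiv:1705.03343.

\bibitem[BR23]{BR} H. S. Bergsaker and J. Rognes. The Segal conjecture for smash powers.
\emph{J. Topol.} 16 (2023).

\bibitem[Bou79]{Bou} A. K. Bousfield. The localization of spectra with respect to homology.
\emph{Topology} 18 (1979).

\bibitem[BS24]{BS} R. Burklund and V. Subramanian. A note on the Segal conjecture for large
objects. arXiv:2403.06724.

\bibitem[Car84]{Car} G. Carlsson. Equivariant stable homotopy and Segal's Burnside ring
conjecture. \emph{Ann. of Math.} 120 (1984).

\bibitem[DHS88]{DHS} E. Devinatz, M. Hopkins and J. Smith. Nilpotence and stable homotopy
theory I. \emph{Ann. of Math.} 128 (1988).

\bibitem[DS90]{DFS} E. Dror Farjoun and J. Smith. A geometric interpretation of Lannes'
functor $T$. \emph{Ast\'erisque} 191 (1990).

\bibitem[GM95]{GM} J. P. C. Greenlees and J. P. May. Generalized Tate cohomology.
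\emph{Mem. Amer. Math. Soc.} 113 (1995).

\bibitem[Gun80]{Gun} J. H. Gunawardena. Segal's conjecture for cyclic groups of (odd) prime
order. J. T. Knight Prize Essay, Cambridge, 1980.

\bibitem[Lan92]{Lan} J. Lannes. Sur les espaces fonctionnels dont la source est le classifiant
d'un $p$-groupe ab\'elien \'el\'ementaire. \emph{Publ. Math. IH\'ES} 75 (1992).

\bibitem[LS89]{LS} J. Lannes and L. Schwartz. Sur la structure des $A$-modules instables
injectifs. \emph{Topology} 28 (1989).

\bibitem[LZ87]{LZ} J. Lannes and S. Zarati. Sur les foncteurs d\'eriv\'es de la
d\'estabilisation. \emph{Math. Z.} 194 (1987).

\bibitem[Lin80]{Lin} W.-H. Lin. On conjectures of Mahowald, Segal and Sullivan.
\emph{Math. Proc. Cambridge Philos. Soc.} 87 (1980).

\bibitem[LDMA80]{LDMA} W.-H. Lin, D. M. Davis, M. E. Mahowald and J. F. Adams. Calculation of
Lin's Ext groups. \emph{Math. Proc. Cambridge Philos. Soc.} 87 (1980).

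\bibitem[Lur17]{HA} J. Lurie. \emph{Higher Algebra}. 2017.

\bibitem[MRS01]{MRS} M. Mahowald, D. Ravenel and P. Shick. The triple loop space approach to the
telescope conjecture. \emph{Contemp. Math.} 271 (2001).

\bibitem[Mar74]{Mar74} H. R. Margolis. Eilenberg--Mac Lane spectra. \emph{Proc. Amer. Math. Soc.}
43 (1974).

\bibitem[Mar83]{Mar83} H. R. Margolis. \emph{Spectra and the Steenrod Algebra}. North-Holland, 1983.

\bibitem[MP67]{MP} W. S. Massey and F. P. Peterson. The mod 2 cohomology structure of certain
fibre spaces. \emph{Mem. Amer. Math. Soc.} 74 (1967).

\bibitem[Mas05]{Mas} A. Masuoka. The fundamental correspondences in super affine groups and super
formal groups. \emph{J. Pure Appl. Algebra} 202 (2005).

\bibitem[MM82]{MM} J. P. May and J. E. McClure. A reduction of the Segal conjecture.
\emph{CMS Conf. Proc.} 2 (1982).

\bibitem[Mil58]{Mil} J. Milnor. The Steenrod algebra and its dual. \emph{Ann. of Math.} 67 (1958).

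\bibitem[Nik26]{Nik} T. Nikolaus. The generalized Segal conjecture and the coalgebraic Frobenius.
arXiv:2611.33372.

\bibitem[NS18]{NS} T. Nikolaus and P. Scholze. On topological cyclic homology. \emph{Acta Math.}
221 (2018).

\bibitem[Rav84]{Rav84} D. C. Ravenel. Localization with respect to certain periodic homology
theories. \emph{Amer. J. Math.} 106 (1984).

\bibitem[Rav86]{Rav86} D. C. Ravenel. \emph{Complex Cobordism and Stable Homotopy Groups of
Spheres}. Academic Press, 1986.

\bibitem[Sin81]{Sin} W. M. Singer. A new chain complex for the homology of the Steenrod algebra.
\emph{Math. Proc. Cambridge Philos. Soc.} 90 (1981).

\bibitem[Sub26]{Sub} V. Subramanian. The Segal conjecture for large objects and semiadditive lifts.
arXiv:2610.40209.

\bibitem[Yua23]{Yua} A. Yuan. Integral models for spaces via the higher Frobenius.
\emph{J. Amer. Math. Soc.} 36 (2023).

\end{thebibliography}
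\end{document}
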